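\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfR}{{\mathbf R}}
\newcommand{\bfZ}{{\mathbf Z}}
\newcommand{\bfW}{{\mathbf W}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\barR}{\overline{R}}
\newcommand{\barGamma}{\overline{\Gamma}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}

\title[Gauge transformations and the trace of the quantum moment map]
{Gauge transformations and the trace of the quantum moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Futaki and La Fuente-Gravy on the
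invariance of the trace of the normalized quantum moment map of a Fedosov star
product (Theorem \ref{main}). Two Fedosov connection forms on the symplectic
frame bundle are related by one linear equation, and the theorem follows by
evaluating this equation on the vector field of the action. Their obstructions
to the existence of closed Fedosov star products are recovered as well
(Theorem \ref{obstruction}), in the K\"ahler case without the index theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2m$.
A \emph{star product} \cite{BFFLS} is an associative deformation $*$ of the
pointwise product on $C^\infty(M)[[\nu]]$ by bidifferential operators, with unit
$1$ and with commutator $\nu\{\cdot,\cdot\}+O(\nu^2)$. An \emph{equivalence} from
$*$ to $*'$ is a series $T=\mathrm{id}+\sum_{k\ge1}\nu^kT_k$ of differential
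operators with $T(f*g)=Tf*'Tg$. The \emph{normalized trace} of $*$ is the unique
$\bfR[[\nu]]$-linear map $\Tr:C^\infty(M)[[\nu]]\to\bfR[\nu^{-1},\nu]]$ which
vanishes on commutators and satisfies
\begin{equation}\label{trace}
\Tr(f)=\frac1{(2\pi\nu)^m}\int_V Bf\,\frac{\omega^m}{m!}
\end{equation}
whenever $V$ is a contractible Darboux chart, $B$ is an equivalence from $*|_V$
to the Moyal product, and $f$ has compact support in $V$; see
\cite{Fbook,NT,GRtrace}. (The choice of $B$ is immaterial: a self-equivalence of
the Moyal product on $V$ is the exponential of an inner derivation, and Moyal
commutators have integral zero.) The star product is \emph{closed} if $\Tr$ is a
formal constant times the integral against $\omega^m$.

Fedosov \cite{F94} attaches a star product $*_{\nabla,\Omega}$ to a torsion-free
connection $\nabla$ with $\nabla\omega=0$, called a symplectic connection, and a
closed form $\Omega\in\nu\Omega^2(M)[[\nu]]$. Suppose that a compact Lie group
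$G$ acts on $M$ preserving $\omega$ and $\Omega$, and regard
$X\in\mathfrak g$ as a vector field. One calls $(M,\omega,\Omega)$ a
\emph{quantum-Hamiltonian $G$-space} if there is an equivariant map
$\mu:M\to\mathfrak g^*[[\nu]]$, the \emph{quantum moment map}, whose components
satisfy
\begin{equation}\label{moment}
d\mu_X=i(X)(\omega-\Omega);
\end{equation}
see \cite{Xu,GR,MN} for the origin of the name. Equation \eqref{moment} fixes
$\mu_X$ up to a formal constant. Since $\int_M(\omega-\Omega)^m$ is invertible in
$\bfR[[\nu]]$, exactly one solution has
\begin{equation}\label{normalization}
\int_M\mu_X\,(\omega-\Omega)^m=0,
\end{equation}
and $\mu_X$ will always denote this one.

Fix a quantum-Hamiltonian $G$-space $(M,\omega_0,\Omega_0)$. As in \cite{FL}, a
triple $(\omega,\Omega,\nabla)$ is said to belong to
$\calC^G([\omega_0],[\Omega_0])$ when
\begin{enumerate}
\item[(a)] $\omega$ is joined to $\omega_0$ by a smooth path of $G$-invariant
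symplectic forms in the class $[\omega_0]$;
\item[(b)] $[\Omega]=[\Omega_0]$, and $(M,\omega,\Omega)$ is a
quantum-Hamiltonian $G$-space;
\item[(c)] $\nabla$ is $G$-invariant and symplectic for $\omega$.
\end{enumerate}
The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[{Futaki and La Fuente-Gravy \cite[Theorem 1.3]{FL}}]\label{main}
For each $X\in\mathfrak g$, the trace $\Tr^{*_{\nabla,\Omega}}(\mu_X)$ takes the
same value for all $(\omega,\Omega,\nabla)\in\calC^G([\omega_0],[\Omega_0])$.
\end{theorem}

Denote this value by $\Tr^{[\omega_0],[\Omega_0]}(X)$. It leads to the following
obstructions, which extend the one found in \cite{LLF}.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{FL}}]\label{obstruction}
Let the action of $G$ on $(M,\omega_0)$ be Hamiltonian.
\begin{enumerate}
\item If $*_{\nabla,0}$ is closed for some
$(\omega,0,\nabla)\in\calC^G([\omega_0],0)$, then $\Tr^{[\omega_0],0}=0$.
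\item Suppose that $\omega_0$ is K\"ahler for a $G$-invariant complex structure
$J$, and fix $k\in\bfR$. For a $G$-invariant K\"ahler form
$\omega\in[\omega_0]$, let $\nabla$ be the Levi-Civita connection, let
$\Omega=\nu k\Ric(\omega)$, and let $\tilde\mu_X$ be the solution of
\eqref{moment} with $\int_M\tilde\mu_X\,\omega^m=0$. Then
$\Tr^{*_{\nabla,\Omega}}(\tilde\mu_X)$ does not depend on $\omega$, and it is
zero if one of these star products is closed.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} in \cite{FL} differentiates the trace along a
path of data. It uses a local trivialization of the Fedosov connection, a
variation formula for the trace modelled on \cite{Ftrace}, and the deformed
Cartan formula for the Lie derivative \cite{GR,MN}. The closest other work is the
classification of star products with quantum moment map by Reichert and Waldmann
\cite{RW}, from which the theorem can also be deduced. The idea of looking for an
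equivalence whose effect on $\mu_X$ can be computed is theirs. Their key lemma,
stated for a fixed connection, gives such an equivalence as
$\exp(\frac1\nu\ad h)$, where $h$ solves a nonlinear equation whose verification
rests on a calculation in Neumaier's thesis. They too use the deformed Cartan
formula.

We need no variation formula, local trivialization, nonlinear equation for the
equivalence, or deformed Cartan formula. On the symplectic frame bundle a Fedosov
connection is a single $1$-form $A$, and the flat section with symbol $\mu_X$ is
$\mu_X-A(X)$. If $A'$ belongs to any other invariant connection and to
$\Omega'=\Omega+d\beta$, the iteration that defines the star product also gives
an invariant solution $U$ of the linear equation
\[
\nu\,dU=U\circ A-(A'-\beta)\circ U .
\]
Evaluated on $X$, the left side is zero, and what remains says that conjugation
by $U$ takes $\mu_X$ to $\mu_X+\beta(X)=\mu'_X$.

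The ingredients of this argument are classical, and only the way they are
combined is claimed here. The iteration, the use of negative powers of $\nu$, and
the construction of a section conjugating two Abelian connections of equal
curvature are due to Fedosov \cite[Section 4]{F94}, \cite[Section 5.5]{Fbook}.
The frame bundle description is standard, see e.g.\ \cite{FFS}. The function
$A(X)$ is the moment of an invariant connection in the sense of Kostant
\cite{Kos} and Berline and Vergne \cite{BV}, and the formula for the flat section
appears in other notation in \cite{GR,MN}. For Theorem \ref{main} we take for
granted only what is needed to state it, namely Fedosov's construction and the
existence of the normalized trace.

The paper is arranged as follows. Section 2 recalls Fedosov's construction on the
frame bundle, and section 3 produces $U$. In section 4 we evaluate on $X$ and
prove Theorems \ref{main} and \ref{obstruction}.

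\section{Preliminaries}

The conventions are those of \cite{FL}. Let $y^1,\dots,y^{2m}$ be the coordinates
of the standard symplectic vector space, $(\omega_{ij})$ its symplectic matrix
and $(\Lambda^{ij})$ the inverse matrix. Give the monomial $\nu^ky^\alpha$,
$k\in\bfZ$, the \emph{degree} $2k+|\alpha|$. Let $\bfW$ be the space of real
series in these monomials with degrees bounded below and finitely many terms in
each degree. The Weyl product
\[
a\circ b=\exp\Big(\frac\nu2\Lambda^{ij}\frac{\partial}{\partial y^i}
\frac{\partial}{\partial z^j}\Big)a(y)\,b(z)\Big|_{z=y}
\]
adds degrees and makes $\bfW$ an algebra. It is the usual Weyl algebra, enlarged
by negative powers of $\nu$.

Let $P\to M$ be the bundle of symplectic frames and $W$ the associated bundle
with fibre $\bfW$. We identify $W$-valued forms on $M$ with horizontal
equivariant $\bfW$-valued forms on $P$. Brackets are graded commutators, and
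scalar forms are central. For a section $a$ put $\sigma(a)=a|_{y=0}$, and let
$\sigma$ be zero on $q$-forms with $q>0$. Let
$\delta=dx^j\wedge\partial/\partial y^j$. On $q$-forms homogeneous of order $p$
in $y$, let $\delta^{-1}=\frac1{p+q}\,y^j\,i(\partial/\partial x^j)$, with
$\delta^{-1}=0$ if $p+q=0$. Then $\delta^{-1}$ raises the degree by one,
$\sigma\delta^{-1}=0$, and
\begin{equation}\label{hodge}
\delta\delta^{-1}+\delta^{-1}\delta=\mathrm{id}-\sigma .
\end{equation}

An element $\xi\in\mathfrak{sp}(2m,\bfR)$ acts on $\bfW$ as
$\frac1\nu[\frac12\omega_{\ell k}\xi^k_jy^\ell y^j,\,\cdot\,]$. In this way the
connection form of a symplectic connection $\nabla$ becomes a $\bfW$-valued
$1$-form $\barGamma$ on $P$, quadratic in $y$. The covariant derivative on $W$ is
$\partial=d+\frac1\nu[\barGamma,\cdot]$, and the curvature is
$\barR=d\barGamma+\frac1\nu\barGamma\circ\barGamma$.

\begin{theorem}[Fedosov \cite{F94}]\label{fedosov}
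For each closed $\Omega\in\nu\Omega^2(M)[[\nu]]$ there is a unique $W$-valued
$1$-form $r$ of degree at least $3$, free of negative powers of $\nu$, such that
$\delta^{-1}r=0$ and
\[
\barR+\partial r-\delta r+\frac1\nu\,r\circ r=\Omega .
\]
\end{theorem}

The $W$-valued $1$-form $\kappa=\omega_{ij}y^idx^j$ satisfies
$[\kappa,\cdot]=-\nu\delta$ and $\kappa\circ\kappa=-\nu\omega$, and
$\partial\kappa=0$ because $\nabla$ has no torsion. Define the \emph{Fedosov
connection form} on $P$ by
\[
A=\kappa+\barGamma+r .
\]
The two conditions in Theorem \ref{fedosov} then give
\begin{equation}\label{curvature}
A|_{y=0}=0,\qquad dA+\frac1\nu\,A\circ A=\Omega-\omega .
\end{equation}
Hence the Fedosov connection
$D=d+\frac1\nu[A,\cdot]=\partial-\delta+\frac1\nu[r,\cdot]$ has $D^2=0$. If $G$
preserves $(\omega,\Omega,\nabla)$, then $G$ acts on $P$, and it preserves $A$ by
the uniqueness of $r$.

The next lemma is Fedosov's construction of flat sections. We include the proof
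to show that the operator need not be a derivation.

\begin{lemma}\label{iteration}
Let $K$ be a linear map from $W$-valued $q$-forms to $W$-valued $(q+1)$-forms,
for all $q$, which does not lower the degree. Suppose that $E=K-\delta$ satisfies
$E^2=0$. Then for each $f\in C^\infty(M)[[\nu]]$ there is a unique section $a$ of
$W$ with $Ea=0$ and $\sigma(a)=f$, namely $a=\sum_{k\ge0}(\delta^{-1}K)^kf$.
\end{lemma}

\begin{proof}
By \eqref{hodge}, the pair of conditions $\sigma(a)=f$ and $\delta^{-1}Ea=0$ is
equivalent to $a=f+\delta^{-1}Ka$. As $\delta^{-1}K$ raises the degree, the
stated series is the only solution. For this solution the $1$-form $b=Ea$ has
$\delta^{-1}b=0$ and $\delta b=Kb$. So $b=\delta^{-1}Kb$ by \eqref{hodge}, which
forces $b=0$.
\end{proof}

For $E=D$ the section $a$ is written $Qf$. The Fedosov star product is defined by
$Q(f*_{\nabla,\Omega}g)=Qf\circ Qg$.

\section{Gauge transformation}

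Let $(\omega,\Omega,\nabla)$ and $(\omega,\Omega',\nabla')$ be $G$-invariant
triples with the same symplectic form, and suppose that
\[
\Omega'=\Omega+d\beta
\]
for a $G$-invariant $\beta\in\nu\Omega^1(M)[[\nu]]$. Objects attached to the
second triple carry a prime.

\begin{proposition}\label{gauge}
There is an invertible $G$-invariant section $U$ of $W$ such that, on $P$,
\begin{equation}\label{U}
\nu\,dU=U\circ A-(A'-\beta)\circ U .
\end{equation}
The map $Tf=\sigma(U\circ Qf\circ U^{-1})$ is an equivalence from $*$ to $*'$,
and $\Tr'(Tf)=\Tr(f)$ for all $f$.
\end{proposition}

\begin{proof}
Put $A''=A'-\beta$. Since $\beta$ is central, $D'=d+\frac1\nu[A'',\cdot]$, and
\eqref{curvature} shows that $A''$ and $A$ have the same central curvature
$\Omega-\omega$. The term $\kappa$ cancels in their difference, so
\[
\theta=A''-A=(\barGamma'-\barGamma)+(r'-r)-\beta
\]
is a $W$-valued $1$-form on $M$ of degree at least $2$. For a $W$-valued $q$-form
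$u$ set
\[
Eu=Du+\frac1\nu\,\theta\circ u
=du+\frac1\nu\big(A''\circ u-(-1)^q\,u\circ A\big).
\]
The first expression shows that $E+\delta$ does not lower the degree. The second
gives
\[
\nu E^2u=\Big(dA''+\frac1\nu A''\circ A''\Big)\circ u
-u\circ\Big(dA+\frac1\nu A\circ A\Big)=0 .
\]
Lemma \ref{iteration} therefore yields a unique $U$ with $EU=0$, which is
\eqref{U}, and $\sigma(U)=1$. It is $G$-invariant by uniqueness, and invertible
because $U-1$ has positive degree.

For $f\in C^\infty(M)$, the section $U\circ Qf\circ U^{-1}$ is $f$ plus terms of
positive degree, each a differential operator applied to $f$. A term of positive
degree without $y$ is divisible by $\nu$. So
$T=\mathrm{id}+\sum_{k\ge1}\nu^kT_k$ with differential operators $T_k$. By
\eqref{U} and the Leibniz rule, $D'(U\circ a\circ U^{-1})=U\circ Da\circ U^{-1}$
for every section $a$. The uniqueness in Lemma \ref{iteration} now gives
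$U\circ Qf\circ U^{-1}=Q'(Tf)$, and hence $T(f*g)=Tf*'Tg$.

Finally, if $B'$ is an equivalence from $*'|_V$ to the Moyal product, then $B'T$
is one from $*|_V$. Thus \eqref{trace} gives $\Tr'(Tf)=\Tr(f)$ for $f$ compactly
supported in $V$, and a partition of unity gives it for all $f$.
\end{proof}

\section{Quantum moment map}

For $X\in\mathfrak g$ let $\tX$ be the induced vector field on $P$. It projects
to $X$ and is invariant under the structure group. So $A(X):=i(\tX)A$ is an
equivariant function on $P$, that is, a section of $W$.

\begin{proposition}\label{flat}
For $(\omega,\Omega,\nabla)\in\calC^G([\omega_0],[\Omega_0])$ we have
$Q\mu_X=\mu_X-A(X)$.
\end{proposition}

\begin{proof}
The invariance of $A$, together with \eqref{curvature} and \eqref{moment}, gives
\begin{align*}
0=d\big(A(X)\big)+i(\tX)\,dA
&=d\big(A(X)\big)+\frac1\nu[A,A(X)]+i(X)(\Omega-\omega)\\
&=D\big(A(X)-\mu_X\big).
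\end{align*}
Moreover $\sigma(A(X))=0$ by \eqref{curvature}.
\end{proof}

The normalization is handled by the usual Stokes argument, as in
\cite[Proposition 4.2]{FL}.

\begin{proposition}\label{shift}
If $\omega'-\Omega'=\omega-\Omega+d\tau$ for a $G$-invariant formal $1$-form
$\tau$, then $\mu'_X=\mu_X-\tau(X)$.
\end{proposition}

\begin{proof}
Put $\eta_t=\omega-\Omega+t\,d\tau$ and $u_t=\mu_X-t\,\tau(X)$. Since
$L_X\tau=0$, we have $du_t=i(X)\eta_t$. Contracting $\tau\wedge\eta_t^m=0$ with
$X$ gives $\tau(X)\,\eta_t^m=-m\,du_t\wedge\tau\wedge\eta_t^{m-1}$, and so
\[
\frac{d}{dt}\big(u_t\,\eta_t^m\big)=m\,d\big(u_t\,\tau\wedge\eta_t^{m-1}\big).
\]
Hence $\int_Mu_1\,\eta_1^m=\int_Mu_0\,\eta_0^m=0$, which means that $u_1=\mu'_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Take two triples with the same symplectic form. Write
$\Omega'=\Omega+d\beta$ with $\beta\in\nu\Omega^1(M)[[\nu]]$, and make $\beta$
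invariant by averaging over $G$. Let $U$ and $T$ be as in Proposition
\ref{gauge}. Since $U$ is invariant, $dU(\tX)=0$, so evaluating \eqref{U} on
$\tX$ gives
\[
U\circ A(X)\circ U^{-1}=A'(X)-\beta(X).
\]
By Proposition \ref{flat}, and by Proposition \ref{shift} with $\tau=-\beta$,
\[
T\mu_X=\sigma\big(\mu_X-A'(X)+\beta(X)\big)=\mu_X+\beta(X)=\mu'_X .
\]
Therefore $\Tr'(\mu'_X)=\Tr'(T\mu_X)=\Tr(\mu_X)$.

\emph{Step 2.} As in \cite{FL}, Moser's argument reduces the general case to
Step 1. Let $\omega_s$ be a path from $\omega_0$ to $\omega$ as in (a). Hodge
theory for an invariant metric gives a smooth family of invariant $1$-forms
$\alpha_s$ with $d\alpha_s=\dot\omega_s$. The vector fields $Y_s$ with
$i(Y_s)\omega_s=-\alpha_s$ generate a $G$-equivariant isotopy, whose endpoint
$\varphi$ satisfies $\varphi^*\omega=\omega_0$. Then
$(\omega_0,\varphi^*\Omega,\varphi^*\nabla)$ lies in
$\calC^G([\omega_0],[\Omega_0])$, and its normalized quantum moment map is
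$\varphi^*\mu$. The star product and \eqref{trace} are natural under
diffeomorphisms, so $\varphi^*\mu_X$ and $\mu_X$ have the same trace. All triples
are thus replaced by triples with symplectic form $\omega_0$.
\end{proof}

\begin{remark}\label{products}
The maps $T$ and $\varphi^*$ are unital algebra isomorphisms and do not depend on
$X$. Hence $\Tr(1)$ and all the traces $\Tr(\mu_{X_1}*\cdots*\mu_{X_\ell})$ are
also constant on $\calC^G([\omega_0],[\Omega_0])$.
\end{remark}

We turn to the obstructions. To pass between the two normalizations in the
K\"ahler case, \cite{FL} uses the invariants of \cite{Fut} and the index theorem
\cite{NT}. We evaluate at a zero of $X$ instead.

\begin{proof}[Proof of Theorem \ref{obstruction}]
For a closed star product, every function with zero integral against $\omega^m$
has zero trace. This proves (1) and the last assertion of (2).

For the rest of (2), let $f_X$ be the Hamiltonian of $X$ for $\omega$ with
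$\int_Mf_X\,\omega^m=0$. It exists by the proof of Proposition \ref{shift}. The
Ricci identity for the holomorphic Killing field $X$ reads
$i(X)\Ric(\omega)=-\frac12\,d\dv(JX)$, so that
\[
\tilde\mu_X=f_X+\frac{\nu k}2\dv(JX).
\]
This is equivariant in $X$. The invariant K\"ahler forms in $[\omega_0]$ form a
convex set and have cohomologous Ricci forms. So all the triples in question lie
in $\calC^G([\omega_0],[\nu k\Ric(\omega_0)])$.

Write $\tilde\mu_X=\mu_X+c_X$ with $c_X\in\bfR[[\nu]]$. Choose a zero $p$ of $X$,
for instance a maximum point of its Hamiltonian for $\omega_0$. Since
$\tau(X)(p)=0$ for every $1$-form $\tau$, Proposition \ref{shift} shows that
$\mu_X(p)$ and $f_X(p)$ do not depend on $\omega$. Neither does $\dv(JX)(p)$,
which is the trace of the linearization of $JX$ at its zero $p$. Thus $c_X$ is
independent of $\omega$. By Theorem \ref{main} and Remark \ref{products}, so is
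\[
\Tr(\tilde\mu_X)=\Tr(\mu_X)+c_X\Tr(1).\qedhere
\]
\end{proof}

\end{document}
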